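\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cbar}{\hat{\mathbb C}}
\newcommand{\jul}{\mathcal J_f}
\newcommand{\fat}{\mathcal F_f}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\HypDim}{HypDim}
\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sn}{sn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}

\begin{document}

\title[Hyperbolic dimension of meromorphic functions]
{The hyperbolic dimension of meromorphic functions with arbitrary singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the hyperbolic dimension of a transcendental meromorphic function from below by means of integrals of its spherical derivative. No condition is imposed on the singular values or on the pointwise growth of the derivative, and the order may be infinite. Mayer's estimate is a special case. The main tool is a weighted form of Borel's theorem.
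\end{abstract}

\maketitle

\section{Introduction}

Consider a transcendental meromorphic function $f:\C\to\cbar$ with Fatou set $\fat$ and Julia set $\jul$. A compact forward invariant subset of $\C$ on which some iterate of $f$ is uniformly expanding is called hyperbolic. The supremum of the Hausdorff dimensions of such sets is the hyperbolic dimension $\HypDim(f)$. It equals the dimension of the set of conical points \cite{R} and is a lower bound for $\Hdim(\jul)$. Mayer \cite{M1} proved that
\begin{equation}\label{mayer}
\HypDim(f)\ge \frac{\rho}{\alpha+1+1/q}
\end{equation}
for functions of finite order $\rho$ that satisfy two conditions:
\begin{itemize}
\item[(i)] some pole $b\in f(\C)$, of multiplicity $q$, lies outside the closure of the set of singular values;
\item[(ii)] $|f'(z)|=O(|z|^\alpha)$ as $z\to\infty$ in the preimage of a neighborhood of $b$, where $\alpha>-1-1/q$.
\end{itemize}

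We prove an estimate that contains \eqref{mayer} and needs neither condition. Let $f^\#=|f'|/(1+|f|^2)$ and let $dA$ be the area element. For $0\le t\le2$ and $\gamma>0$ put
$$
I(t,\gamma)=\int_{|z|>1}\frac{f^\#(z)^{2-t}}{|z|^{t+\gamma}}\,dA(z),
\qquad
\rho_t=\inf\{\gamma>0\,;\ I(t,\gamma)<\infty\}\in[0,\infty].
$$
Then $\rho_0$ is the order $\rho$ of $f$, and $\rho_t\le\rho$. A point of $\cbar$ is \emph{exceptional} if its backward orbit is finite. The set $E$ of these points has at most two elements. Unless $f$ is entire or has a single pole which is an omitted value, it has a non-exceptional pole.

\begin{theo}\label{main}
Let $f$ be a transcendental meromorphic function with a non-exceptional pole of multiplicity $q$, and let $0<t<1$.
\begin{itemize}
\item[(a)] If $I(t,t/q)=\infty$, in particular if $\rho_t>t/q$, then
$$\Hdim(\jul)\ge\HypDim(f)>t .$$
\item[(b)] If $\rho_t>t/q$ and $\rho<\infty$, then moreover
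$$\HypDim(f)\ge\frac{\rho}{(\rho-\rho_t)/t+1/q}.$$
\end{itemize}
\end{theo}

The pointwise exponent $\alpha+1$ of \eqref{mayer} is thus replaced by the averaged exponent $(\rho-\rho_t)/t$. Part (a) is sharp for a large class of functions, and it is false for every $t\in(1,2)$; see Section \ref{sharp}. Mayer's theorem follows in a stronger form.

\begin{coro}\label{cormayer}
Let $f$ have a non-exceptional pole of multiplicity $q$ and let $\alpha>-1-1/q$. Suppose that, for every $a$ in some set of positive area, $|f'(z)|=O(|z|^\alpha)$ as $z\to\infty$ in $f^{-1}(a)$. Then $\rho<\infty$ and \eqref{mayer} holds.
\end{coro}

A pole as in (i) is non-exceptional, since exceptional points are asymptotic values. The set of values in the corollary may be far from the poles and from $\jul$, and the singular values may be dense.

Stallard \cite{St} showed that $\HypDim(f)>0$ always holds and that no better universal bound exists. The estimate \eqref{mayer} extended results of Kotus \cite{K} and of Kotus and Urba\'nski \cite{KU}. Later, Bara\'nski, Karpi\'nska and Zdunik \cite{BKZ1} proved that $\HypDim(f)>1$ if $f$ has a logarithmic singularity over $\infty$; see \cite{M2,W} for refinements and extensions. They also obtained Bowen's formula in the Speiser class and in part of the Eremenko--Lyubich class \cite{BKZ2}. In the latter class, series closely related to $I(t,t/q)$ govern the dimension of the escaping set \cite{BK,MyU}.

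These estimates use information on the singular values to control inverse branches. We use Theorem \ref{three} instead. It bounds the integral of $(g^\#)^{2-t}$, for any meromorphic function $g$, by sums over the preimages of three values. To our knowledge this inequality is new. Two further consequences follow.

\subsection{Logarithmic singularities over arbitrary values}
The next bound involves neither the order nor the derivative. For functions with polynomial Schwarzian derivative and $q=1$ it appears in \cite{M1}.

\begin{coro}\label{corlog}
If $f$ has at least $k\ge1$ logarithmic singularities and a non-exceptional pole of multiplicity $q$, then
$$\HypDim(f)>\frac{kq}{kq+2}.$$
Every transcendental meromorphic function with a logarithmic singularity satisfies $\HypDim(f)>1/3$. These constants are best possible for all $k$ and $q$, even for $\Hdim(\jul)$.
\end{coro}

\subsection{Entire functions}
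For the functions not covered by Theorem \ref{main} our method determines $\min\{1,\HypDim(f)\}$ exactly. Bergweiler \cite{B2} showed that this number can be arbitrarily small for entire $f$.

\begin{theo}\label{entire}
Let $f$ be transcendental, and either entire or with a single pole which is omitted. For $0<t<1$ we have $\HypDim(f)\le t$ if and only if
$$\sup_n\int_X \big((f^n)^\#\big)^{2-t}\,dA<\infty\quad\text{for every compact } X\subset\C\setminus E .$$
If $f$ is bounded on some unbounded connected set, then $\HypDim(f)\ge1$.
\end{theo}

We do not know whether this equivalence extends to all meromorphic functions.

\section{Meromorphic functions and a weighted Borel theorem}

We refer to \cite{Nev} for value distribution and to \cite{B1} for iteration. We write $A\lesssim B$ if $A/B$ is bounded independently of the relevant variables, and $A\simeq B$ if also $B\lesssim A$. The following standard facts will be used.

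\begin{itemize}
\item[(B)] (Borel) The exponent of convergence of the $a$-points of $f$ is at most $\rho$ for every $a\in\cbar$, and equals $\rho$ with at most two exceptions.
\item[(J)] If an open set $U$ meets $\jul$ and $X\subset\C\setminus E$ is compact, then $X\subset f^n(U)$ for all large $n$. Here $f^n$ is applied wherever it is defined.
\end{itemize}

The identity $\rho_0=\rho$ comes from the Ahlfors--Shimizu characteristic. The inequality $\rho_t\le\rho$ follows from $x^{2-t}\le1+x^2$ with $x=|z|f^\#(z)$. Define
$$\Sigma(t,\gamma,a)=\sum_{f(z)=a,\ |z|>1}|z|^{-\gamma}\big(|z|f^\#(z)\big)^{-t}.$$
Throughout, $0^{-t}=\infty$ for $t>0$. We say that this series \emph{converges} if it is finite after removing finitely many terms, and that it \emph{diverges} otherwise. A change of variables gives
\begin{equation}\label{area}
I(t,\gamma)=\int_\C\Sigma(t,\gamma,a)\,\frac{dA(a)}{(1+|a|^2)^2}.
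\end{equation}
So if $I(t,\gamma)<\infty$, the series converges for almost every $a$. We shall derive a strong converse from the following local inequality.

\begin{theo}\label{three}
Let $0<t<1$ and let $a_1,a_2,a_3\in\cbar$ be distinct. Every meromorphic function $g$ in $\D(0,1)$ satisfies
$$
\int_{\D(0,1/2)}(g^\#)^{2-t}\,dA\le C\Big(1+\sum_{j=1}^3\ \sum_{g(z)=a_j}g^\#(z)^{-t}\Big).
$$
The constant $C$ depends only on $t$ and on a lower bound for the spherical distances between the $a_j$.
\end{theo}

\subsection{Light discs are tame}
A M\"obius map sending the $a_j$ to $0,1,\infty$ changes $g^\#$ by a factor controlled by their mutual distances. We may therefore regard the $a_j$ as fixed. We may also assume that $g$ is not constant.

Let $T_j$ be a rotation of the sphere with $T_j(a_j)=\infty$. Choose $M>1$ and $\eta>0$ such that every set of spherical diameter at most $\eta$ is mapped into $\{|w|\le M-1\}$ by some $T_j$. By Montel's theorem there is $K\ge8$ such that
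\begin{equation}\label{montel}
\diam_{\rm sph}h(\D(0,2))\le\eta
\end{equation}
for every meromorphic $h$ in $\D(0,K/2)$ that omits $a_1,a_2,a_3$.

Put $Z=g^{-1}(\{a_1,a_2,a_3\})$ and $d(z)=1/g^\#(z)$ for $z\in Z$. At a simple $a_j$-point $z$, the function $T_j\circ g$ has a residue $c_z$ with $|c_z|=d(z)$. Let $B$ be a disc such that $g$ is meromorphic near $\overline B$, has no $a_j$-point on $\partial B$, and has only simple ones in $B$. Then, for $\zeta\in B$,
\begin{equation}\label{cauchy}
T_j(g(\zeta))=H(\zeta)+\sum_{\substack{z\in B\\ g(z)=a_j}}\frac{c_z}{\zeta-z},
\qquad
H(\zeta)=\frac1{2\pi i}\int_{\partial B}\frac{T_j(g(w))}{w-\zeta}\,dw .
\end{equation}
Such expansions are classical. Gao and Xu \cite{GX} recently used them to bound transfer operators of rational maps from below.

Fix $0<\tau<1$. Call a disc $\D(x,r)$ \emph{$\eps$-light} if $g$ is meromorphic near the closure of $\D(x,Kr)$ and
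$$\sum_{z\in Z\cap\D(x,Kr)}d(z)^\tau\le\eps r^\tau .$$
Call it \emph{tame} if there are $j$ and $s\in[r,2r]$ such that $|T_j\circ g|\le M$ on $\partial\D(x,s)$. Both notions are invariant under affine changes of the variable.

\begin{lemm}\label{light}
There is $\eps\in(0,1)$, independent of $g$, such that every $\eps$-light disc is tame.
\end{lemm}

\begin{proof}
We use a rescaling argument in the spirit of Zalcman \cite{Z}. Since $\tau<1$, we can fix an integer $N\ge1$ such that $\kappa=1/(8N)$ satisfies $1/N\le\kappa^\tau$. It suffices to find $\eps$ with the following property.
\begin{itemize}
\item[$(*)$] An $\eps$-light disc $\D(x,r)$ is tame provided that all $\eps$-light discs $\D(y,\kappa r)$ with $\D(y,K\kappa r)\subset\D(x,Kr)$ are tame.
\end{itemize}
Indeed, if an $\eps$-light disc $\D(x,r)$ were not tame, repeated use of $(*)$ would produce arbitrarily small discs in $\D(x,Kr)$ that are not tame. This is impossible, because $g$ is uniformly continuous there in the spherical metric.

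Suppose that $(*)$ fails for each $\eps_n=2^{-n}$, for a function $g_n$ with data $Z_n,d_n$. We may assume that $x=0$ and $r=1$. We pass to subsequences freely.

\smallskip
\emph{Step 1: a ring of tame discs.} Divide $\{K/2<|z|<3K/4\}$ into $N$ concentric annuli of width $2K\kappa$. In one of them the sum of the $d_n(z)^\tau$ is at most $\eps_n/N\le\eps_n\kappa^\tau$. We may assume that this annulus does not depend on $n$. Let $\{|z|=s_0\}$ be its middle circle. Every disc $\D(y,\kappa)$ with $|y|=s_0$ is $\eps_n$-light for $g_n$, and hence tame.

\smallskip
\emph{Step 2: convergence on almost every circle.} Put
$$Q_n(s)=\sum_{z\in Z_n\cap\D(0,K)}\frac{d_n(z)}{\big|s-|z|\big|}.$$
As $\tau<1$, we have
$$\int_0^KQ_n(s)^\tau\,ds\le\sum_{z\in Z_n\cap\D(0,K)} d_n(z)^\tau\int_0^K\frac{ds}{\big|s-|z|\big|^{\tau}}\lesssim\eps_n .$$
Since $\sum\eps_n<\infty$, it follows that $Q_n(s)\to0$ for all $s$ in a set $S\subset(0,K)$ of full measure.

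Write $g_n\rightsquigarrow h$ on an open set $U$ if $h:U\to\cbar$ is holomorphic and, for each $s\in S$, we have $g_n\to h$ locally uniformly on $U\cap\{|z|=s\}$ in the spherical metric. The union of these circles is dense, so two such limits agree wherever both are defined.

We claim the following.
\begin{itemize}
\item[$(**)$] Suppose that $s_n\ge s'>0$, that $\D(y,s_n)\subset\D(0,K)$, and that the $T_j\circ g_n$ are uniformly bounded on $\partial\D(y,s_n)$. Then a subsequence satisfies $g_n\rightsquigarrow h$ on $\D(y,s')$, where $h$ omits $a_j$.
\end{itemize}
To see this, apply \eqref{cauchy} in $\D(y,s_n)$. The resulting functions $H_n$ are locally uniformly bounded in $\D(y,s')$, so a subsequence tends to a holomorphic function $H$. Moreover $|T_j(g_n(\zeta))-H_n(\zeta)|\le Q_n(|\zeta|)$. Thus $h=T_j^{-1}\circ H$ has the required properties.

\smallskip
\emph{Step 3: filling in the ring.} Cover $\{|z|=s_0\}$ by finitely many of the tame discs of Step 1 and apply $(**)$ to each. We obtain $g_n\rightsquigarrow h$ on a thin annulus $A\subset\{|z|>K/2\}$ around this circle.

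Let $j$ be any index with $h\not\equiv a_j$; there are at least two. Choose $s\in S$ such that the circle $\{|z|=s\}$ lies in $A$ and contains no $a_j$-point of $h$. On this circle the $T_j\circ g_n$ are uniformly bounded for large $n$. By $(**)$, the function $h$ extends to $\D(0,s)$, it omits $a_j$ there, and $g_n\rightsquigarrow h$ on $\D(0,s)$.

Consequently, in $\D(0,K/2)$ the function $h$ is constant or omits all three values. In both cases \eqref{montel} holds, so $|T_j\circ h|\le M-1$ on $\D(0,2)$ for some $j$. Take $s\in S\cap(1,2)$. For large $n$ we get $|T_j\circ g_n|\le M$ on $\{|z|=s\}$. Hence $\D(0,1)$ is tame for $g_n$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{three}}
Fix $\tau\in(t,1)$ and take $\eps$ from Lemma \ref{light}. For $|x|<1/2$ and $0<r<1/(2K)$ put
$$W_r(x)=\sum_{z\in Z\cap\D(x,Kr)}\min\Big\{1,\frac{d(z)}r\Big\}^\tau\Big(\frac{Kr}{|z-x|}\Big)^{2\tau}.$$
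Suppose that $W_r(x)\le\eps$. Then $x\notin Z$, all $d(z)$ in this sum are less than $r$, and $\D(x,r)$ is $\eps$-light. So this disc is tame. Differentiating the corresponding formula \eqref{cauchy} at $x$ gives
$$
g^\#(x)\le|(T_j\circ g)'(x)|\le\frac Mr+\sum_{z\in Z\cap\D(x,2r)}\frac{d(z)}{|z-x|^2}
\le\frac Mr+\frac{W_r(x)^{1/\tau}}{K^2r}\le\frac{M+1}r .
$$
Let $m(r)$ be the area of the set of $x\in\D(0,1/2)$ with $g^\#(x)>(M+1)/r$. On this set $W_r>\eps$. Since $2\tau<2$, we obtain
$$m(r)\le\frac1\eps\int_{\D(0,1/2)}W_r\,dA\lesssim r^2\sum_{z\in Z}\min\Big\{1,\frac{d(z)}r\Big\}^\tau .$$
Integrating the distribution function of $g^\#$ yields
\begin{align*}
\int_{\D(0,1/2)}(g^\#)^{2-t}\,dA&\lesssim1+\int_0^{1/(2K)}r^{t-3}m(r)\,dr\\
&\lesssim1+\sum_{z\in Z}\int_0^\infty r^{t-1}\min\Big\{1,\frac{d(z)}r\Big\}^\tau dr .
\end{align*}
The last integral equals $\big(\frac1t+\frac1{\tau-t}\big)d(z)^t$. \hfill$\square$

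\subsection{The weighted Borel theorem}

\begin{theo}\label{borel}
Let $0<t<1$ and $\gamma>0$. If $I(t,\gamma)=\infty$, then $\Sigma(t,\gamma,a)$ diverges for all $a\in\cbar$ with at most two exceptions.
\end{theo}

\begin{proof}
Suppose that the series converges for three values, and let $Z$ be the set of their preimages. Applying Theorem \ref{three} to $g(\zeta)=f(x+|x|\zeta/2)$ and multiplying by $|x|^{-\gamma}$, we find
$$
\int_{\D(x,|x|/4)}\frac{f^\#(z)^{2-t}}{|z|^{t+\gamma}}\,dA
\lesssim|x|^{-\gamma}+\sum_{z\in Z\cap\D(x,|x|/2)}|z|^{-\gamma}\big(|z|f^\#(z)\big)^{-t}.
$$
Cover $\{1\le|z|\le2\}$ by finitely many discs $\D(x_i,|x_i|/4)$ centered in this annulus. Sum the inequality over $x=2^nx_i$, $n\ge n_0$, with $n_0$ large. The discs $\D(x,|x|/2)$ have bounded overlap, so $I(t,\gamma)<\infty$.
\end{proof}

\section{Iterated function systems and the proof of Theorem \ref{main}}

Only finite systems are needed. We use the following form of Bowen's formula; see \cite{MdU} or \cite[Section 2]{R}.

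\medskip\noindent
{\bf Dimension of limit sets.} Let $D$ be a disc. Let $\Phi_1,\dots,\Phi_l$ be inverse branches of one iterate of $f$, defined near $\overline D$, that map $\overline D$ onto pairwise disjoint subsets of $D$. Then their limit set lies in a hyperbolic subset of $\jul$. Its Hausdorff dimension exceeds $t$ if
\begin{equation}\label{ifs}
\sum_i\inf_D|\Phi_i'|^t>1 .
\end{equation}

Call $D=\D(x,r)$ a \emph{good disc} if some iterate of $f$ has two inverse branches $\psi_0,\psi_1$ on $\D(x,2r)$ whose images have disjoint closures contained in $D$.

Every open set $W$ that meets $\jul$ contains the closure of a good disc. This is the argument of \cite{St} and \cite[Section 2]{R}. Take sufficiently many discs $\D(x,2r)\subset W$ centered on $\jul$, with disjoint closures. By the consequence of Ahlfors' islands theorem proved in \cite{R}, one of them admits a univalent inverse branch of an iterate into every open set meeting $\jul$. Choose two such branches, into small discs with disjoint closures in $\D(x,r)$. Suitable iterates of these two maps are inverse to the same iterate of $f$.

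The next proposition produces hyperbolic sets without any information on singular values. The choice of a base point that critical orbits approach only slowly is an idea of Przytycki \cite{P}; see also \cite{PRS,BKZ2}.

\begin{prop}\label{tree}
Let $D$ be a good disc, $F$ an iterate of $f$, and $t>0$. If
$$\sum_{z\in D,\ F(z)=a}|F'(z)|^{-t}>1\quad\text{for every } a\in\overline D,$$
then $\HypDim(f)>t$.
\end{prop}

\begin{proof}
For each $a\in\overline D$, finitely many preimages already give a sum greater than $1$. Since $F$ is open, a lower bound greater than $1$ persists for values near $a$, using only preimages in a small compact neighborhood of these points. By compactness of $\overline D$ there are $\Lambda>1$ and a compact set $X\subset D$, near which $F$ is holomorphic, such that
\begin{equation}\label{lambda}
\sum_{z\in X,\ F(z)=a}|F'(z)|^{-t}\ge\Lambda\quad\text{for every } a\in\overline D .
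\end{equation}
Let $X'\subset D$ be a compact neighborhood of $X$ near which $F$ is holomorphic. The set $\mathcal C$ of critical points of $F$ in $X'$ is finite. Locally $F$ is a proper map. Hence, by compactness, there is $\eta>0$ such that for each $z\in X$ the component $U_z$ of $F^{-1}(\D(F(z),\eta))$ containing $z$ lies in $X'$. It is mapped properly onto $\D(F(z),\eta)$.

The limit set $L\subset D\cap\jul$ of $\psi_0,\psi_1$ has positive dimension, because \eqref{ifs} holds for small exponents. So its $s$-dimensional Hausdorff content is positive for some $s>0$. Fix $\eps>0$. Consider the discs $\D(F^n(c),\delta e^{-\eps n})$, where $c\in\mathcal C$, $n\ge1$, and $F^n(c)$ is defined and finite. The sum of the $s$-th powers of their radii is $O(\delta^s)$, so for small $\delta$ they do not cover $L$. Thus for every small $\delta>0$ there is $a\in L$ such that
\begin{equation}\label{safe}
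B_n\cap F^n(\mathcal C)=\emptyset\quad\text{for all } n\ge1,\quad\text{where } B_n=\D(a,\delta e^{-\eps n}).
\end{equation}
Put $Y_0=\{a\}$ and $Y_{n+1}=X\cap F^{-1}(Y_n)$. These are finite subsets of $\jul\cap D$.

\begin{claim}
If $\delta$ is small, then for each $z\in Y_n$ there is a branch $\ph_z$ of $F^{-n}$ on $B_n$ with $\ph_z(a)=z$. For $n\ge1$ its image lies in $X'$.
\end{claim}

For $n=0$ take the identity. Suppose that $\ph_z$ exists for some $z\in Y_n$, and put $V=\ph_z(B_{n+1})$. By Koebe's theorem, $V$ contains $\D(z,c\diam V)$, where $c>0$ depends only on $\eps$. If $\diam V\ge\eta$, then $F^n$ maps $\D(z,c\eta)$ into a set of diameter at most $2\delta$.

This is impossible for small $\delta$. Indeed, cover $\jul\cap\overline D$ by finitely many discs of radius $c\eta/2$ centered on $\jul$. One of them lies in $\D(z,c\eta)$. By (J), the diameters of the forward images of these finitely many discs have a positive lower bound.

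So $V\subset\D(z,\eta)$. The domain $V$ is simply connected, and by \eqref{safe} it does not meet $F(\mathcal C)$. If $z'\in X$ and $F(z')=z$, the proper map $F:U_{z'}\to\D(z,\eta)$ therefore has an inverse branch on $V$ sending $z$ to $z'$. Its composition with $\ph_z$ is the required $\ph_{z'}$. The claim follows by induction.

\smallskip
By \eqref{lambda} we have $\sum_{z\in Y_n}|\ph_z'(a)|^t\ge\Lambda^n$. It remains to return from $D$ to $B_{n+1}$. The maps $\psi_0,\psi_1$ contract the hyperbolic metric of their domain uniformly, and their derivatives are bounded below on $\overline D$. Since $a\in L$, some composition $\psi$ of $O(\eps n)+O(1)$ of them satisfies
$$\psi(\overline D)\subset B_{n+1},\qquad\inf_D|\psi'|\ge c_1e^{-C\eps n}.$$
Here $C$ depends only on $D,\psi_0,\psi_1$, and $c_1>0$ does not depend on $n$.

For $n\ge1$ the maps $\Phi_z=\ph_z\circ\psi$, $z\in Y_n$, are distinct inverse branches of one iterate of $f$. They send $\overline D$ onto disjoint subsets of $X'\subset D$. By Koebe's theorem,
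$$\sum_{z\in Y_n}\inf_D|\Phi_z'|^t\ge c_2\Lambda^ne^{-C\eps tn}$$
with $c_2>0$ independent of $n$. If $\eps$ was chosen with $e^{C\eps t}<\Lambda$, then \eqref{ifs} holds for large $n$.
\end{proof}

As in \cite{KU,M1}, we now use a pole to bring large preimages back to a bounded region.

\begin{prop}\label{pole}
Let $b$ be a non-exceptional pole of multiplicity $q$, and let $t>0$. If $\Sigma(t,t/q,a)$ diverges for all $a$ in an open set meeting $\jul$, then $\HypDim(f)>t$.
\end{prop}

\begin{proof}
Take a good disc $D$ whose closure lies in this open set. By (J) there are $c\in D$ and $k$ with $f^k(c)=b$. The function $G=f^{k+1}$ has a pole of multiplicity at least $q$ at $c$. Hence there is $R>1$ such that every $z$ with $|z|>R$ has a preimage $\zeta\in D$ under $G$ with $|G'(\zeta)|\lesssim|z|^{1+1/q}$. For $F=f\circ G$ and $a\in\overline D$ this gives
$$\sum_{\zeta\in D,\ F(\zeta)=a}|F'(\zeta)|^{-t}\gtrsim\sum_{f(z)=a,\ |z|>R}\big(|z|^{1+1/q}f^\#(z)\big)^{-t}=\infty .$$
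Proposition \ref{tree} applies.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Part (a) follows from Theorem \ref{borel} and Proposition \ref{pole}.

For (b), choose $\gamma$ and $s$ with
$$\frac tq<\gamma<\rho_t,\qquad t<s<\frac{\rho t}{\rho-\gamma+t/q}.$$
The last inequality says that $\sigma=(\gamma-t/q)\,s/(s-t)$ exceeds $\rho$. H\"older's inequality gives
$$\Sigma(t,\gamma,a)\le\Sigma(s,s/q,a)^{t/s}\Big(\sum_{f(z)=a,\ |z|>1}|z|^{-\sigma}\Big)^{1-t/s},$$
and the same holds for the tails of these series. The last factor is finite by (B). By Theorem \ref{borel}, the left side diverges for all but at most two values $a$. Hence so does $\Sigma(s,s/q,a)$, and Proposition \ref{pole} gives $\HypDim(f)>s$. Let $s$ tend to its upper bound, and then let $\gamma\to\rho_t$. \hfill$\square$

\section{Applications and sharpness}

\subsection{Polynomial growth of the derivative}
We prove Corollary \ref{cormayer}. Since $I(2,1)<\infty$, formula \eqref{area} shows that $\Sigma(2,1,a)<\infty$ for almost every $a$. For almost every $a$ in the given set, the series $\sum|z|^{-3-2\alpha}$ over the large $a$-points therefore converges. By (B), $\rho<\infty$.

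We may assume that $\rho>0$. Take $t\in(0,1)$ smaller than the right side of \eqref{mayer}, so that $\rho-t(\alpha+1)>t/q$. Let $0<\gamma<\rho-t(\alpha+1)$. For $a$ in the given set, all but finitely many terms of $\Sigma(t,\gamma,a)$ are at least a constant times $|z|^{-\gamma-t(\alpha+1)}$. By (B) the series diverges on a set of positive area, and so $I(t,\gamma)=\infty$ by \eqref{area}. Thus
$$\rho_t\ge\rho-t(\alpha+1)>t/q,$$
and Theorem \ref{main}(b) gives \eqref{mayer}. \hfill$\square$

\medskip
For example, let $f$ be any solution of the first Painlev\'e equation $w''=6w^2+z$. It has infinitely many poles, all double. Its order is $5/2$, and $f^\#(z)=O(|z|^{3/4})$ \cite{Ste}. Without locating any singular value we obtain
$$\Hdim(\jul)\ge\HypDim(f)\ge\frac{5/2}{3/4+1+1/2}=\frac{10}9 .$$

Theorem \ref{main} also applies when no polynomial bound exists. Consider
$$f(z)=\tan z+\sum_{n\ge1}\frac{2^{-n^2}}{z-2^ni}.$$
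For every $a\in\C\setminus\{i\}$ and all large $n$, there is an $a$-point near $2^ni$ with $|f'|\simeq2^{n^2}$. So (ii) fails for every $\alpha$. But $f^\#\simeq1$ on $\D(n\pi,1/2)$ for large $n$. Hence $I(1/2,1/2)=\infty$ and $\HypDim(f)>1/2$.

\subsection{Entire functions}
We prove Theorem \ref{entire}. Under its hypotheses all iterates are holomorphic in $\C\setminus E$.

Suppose that $\HypDim(f)\le t$. Take three good discs $D_1,D_2,D_3$ with disjoint closures in $\C\setminus E$. Let $U$ be any disc with closure in $\C\setminus E$. By (J) there is $m$ with $U\subset f^m(D_j)$ for each $j$. For every $n$, Proposition \ref{tree} provides points $a_j\in\overline{D_j}$, depending on $n$, with
$$\sum_{\zeta\in D_j,\ f^{n+m}(\zeta)=a_j}|(f^{n+m})'(\zeta)|^{-t}\le1 .$$
Since $(f^m)'$ is bounded on $D_j$, it follows that
$$\sum_{z\in U,\ f^n(z)=a_j}(f^n)^\#(z)^{-t}\lesssim1$$
uniformly in $n$. The $a_j$ are uniformly separated. Theorem \ref{three} therefore bounds the integrals of $((f^n)^\#)^{2-t}$ over the disc concentric with $U$ of half the radius. Finitely many such discs cover any compact $X\subset\C\setminus E$.

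Conversely, suppose that a hyperbolic set $Y$ has dimension greater than $t$. Choose a compact set $Y'\subset Y\setminus E$ of dimension greater than $t$, and a compact neighborhood $X\subset\C\setminus E$ of $Y'$. By uniform expansion there is $\delta>0$ such that, for all $z\in Y$ and all $n$, the branch of $f^{-n}$ sending $f^n(z)$ to $z$ exists on $\D(f^n(z),3\delta)$. Cover $Y$ by finitely many discs $\Delta_i$ of radius $\delta$.

The components $V$ of the sets $f^{-n}(\Delta_i)$ that meet $Y'$ cover $Y'$ with bounded overlap. Their diameters tend to $0$ uniformly as $n\to\infty$. By Koebe's theorem,
$$\int_X\big((f^n)^\#\big)^{2-t}\,dA\gtrsim\sum_V(\diam V)^t\longrightarrow\infty .$$
This proves the equivalence.

Now assume that $|f|\le M$ on an unbounded connected set $\Gamma$. Let $x\in\jul$, let $\overline{\D(x,r)}\subset\C\setminus E$, and let $r/2\le s\le r$. By (J), for large $n$ the bounded open set $f^{n-1}(\D(x,s))$ meets $\Gamma$. Hence so does its boundary, which lies in $f^{n-1}(\partial\D(x,s))$. Together with (J) and the maximum principle this gives, uniformly in $s$,
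\begin{equation}\label{minmax}
\min_{|z-x|=s}|f^n(z)|\le M\ \text{ for large } n,\qquad\max_{|z-x|=s}|f^n(z)|\to\infty .
\end{equation}
So the images of these circles have spherical length at least a positive constant depending only on $M$. Integration in $s$ gives $\int_{\D(x,r)}(f^n)^\#\,dA\gtrsim r$. By H\"older's inequality,
\begin{equation}\label{rt}
\liminf_{n\to\infty}\int_{\D(x,r)}\big((f^n)^\#\big)^{2-t}\,dA\ge c\,r^t,
\end{equation}
where $c>0$ depends only on $M$ and $t$.

By \eqref{minmax}, the iterates are not normal in any annulus around $\partial\D(x,s)$. Since $r$ may be decreased, every circle about $x$ of radius at most $r$ meets $\jul$. Hence, for each $N$, the disc $\D(x,r)$ contains $N$ disjoint discs of radius $r/(4N)$ centered on $\jul$. Applying \eqref{rt} to each of them, we see that the lower limit in \eqref{rt} is at least $c\,(r/4)^tN^{1-t}$. It is therefore infinite. So $\HypDim(f)>t$ for every $t<1$. \hfill$\square$

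\subsection{Logarithmic singularities}
We prove the inequalities of Corollary \ref{corlog}. We need the subharmonic form of the Denjoy--Carleman--Ahlfors theorem \cite[Chapter 8]{Ha}: if $l\ge2$ nonconstant nonnegative subharmonic functions in $\C$ are positive on pairwise disjoint sets, then they cannot all be $o(|z|^{l/2})$ as $z\to\infty$.

A logarithmic singularity provides a M\"obius map $T$, a component $\Omega$ of $\{|T\circ f|>1\}$, and a conformal map $\psi:\{\Re\zeta>0\}\to\Omega$ with
$$T\circ f\circ\psi=\exp .$$
Moreover $\psi(\zeta)\to\infty$ as $\Re\zeta\to\infty$. We may take the $k$ domains $\Omega$ to be disjoint and contained in $\{|z|>1\}$.

Put $t=kq/(kq+2)$. By Theorem \ref{main}(a) it suffices to show that $I(t,t/q)=\infty$. Assume the contrary. For one of the singularities, let $\Psi$ be a branch of $\psi^{-1/q}$. Then $|\Psi|<1$, so $\Psi'$ is bounded on $\{\Re\zeta\ge1\}$. In the strip $1<\Re\zeta<2$ we have $f^\#(\psi)|\psi'|\simeq1$. Therefore
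$$\int_{1<\Re\zeta<2}|\Psi'|^t\,dA\lesssim I(t,t/q)<\infty .$$

Hence the subharmonic function $u=|\Psi'|^{t/2}$ is in $L^2$ on some line $\Re\zeta=x_0\in(1,2)$. To the right of this line $u$ is bounded, so it is at most its Poisson integral. The Poisson integral of an $L^2$ function is $o(x^{-1/2})$ at distance $x\to\infty$ from the line, uniformly. Indeed, the Cauchy--Schwarz inequality bounds it by a constant times $x^{-1/2}$ times the $L^2$ norm, and it is $O(1/x)$ for functions in the dense subspace $L^1\cap L^2$.

Thus $\Psi'(x+iy)=o(x^{-1/t})$ uniformly in $y$. Since $\Psi(x+iy)\to0$ as $x\to\infty$, integration gives
$$\Psi(x+iy)=o(x^{1-1/t})=o(x^{-2/(kq)}).$$
Equivalently, $x=o(|\psi(x+iy)|^{k/2})$. Define $v=\log|T\circ f|$ in $\Omega$ and $v=0$ elsewhere. This function is subharmonic in $\C$, and we have shown that $v(z)=o(|z|^{k/2})$.

The preimage of $\Omega$ under $z\mapsto z^2$ has two components, so $v(z^2)$ splits into two subharmonic functions. Altogether we get $2k$ nonconstant nonnegative subharmonic functions that are positive on disjoint sets and are $o(|z|^k)$. This is a contradiction, and the first inequality is proved.

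It gives $\HypDim(f)>1/3$ whenever $f$ has a non-exceptional pole. Otherwise, choose $x>0$ with $e^x\ne|T(\infty)|$. Then $f$ is bounded on the unbounded curve $\psi(x+i\mathbb R)$, and Theorem \ref{entire} gives $\HypDim(f)\ge1$. \hfill$\square$

\subsection{Sharpness}\label{sharp}
The covering argument in the next proof follows \cite{K,BK,MyU}.

\begin{prop}\label{upper}
Let $h$ be a transcendental meromorphic function with $h(0)\ne\infty$ and with no singular value in a neighborhood of $\infty$ in $\cbar$. Let $p_j$ be its poles and $b_j$ their residues. For $q\ge1$ let $\theta$ be the infimum of all $t>0$ with
$$\sum_j\big(|b_j|\,|p_j|^{-1-1/q}\big)^t<\infty .$$
Then $f=\lambda h^q$ satisfies $I(t,t/q)=\infty$ for all $\lambda\ne0$ and $0<t<\min\{1,\theta\}$, while
$$\limsup_{\lambda\to0}\Hdim(\mathcal J_{\lambda h^q})\le\theta .$$
\end{prop}

Thus, if $\theta\le1$, Theorem \ref{main}(a) gives the exact infimum over $\lambda$ of both dimensions.

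\begin{proof}
For small $r>0$, the inverse branches $\chi_j$ of $1/h$ are univalent on $\D(0,2r)$ and omit $0$. They satisfy $\chi_j(0)=p_j$ and $\chi_j'(0)=b_j$. Koebe's theorem, applied to $\chi_j$ and $1/\chi_j$, gives $|\chi_j'|\simeq|b_j|$ and $|\chi_j|\simeq|p_j|$ on $\D(0,r)$. Since $f(\chi_j(u))=\lambda u^{-q}$, integration over the disjoint sets $\chi_j(\{r/2<|u|<r\})$ proves the first assertion.

Choose $r_0$ such that $h$ is bounded on $\D(0,r_0)$, and let $V=\C\setminus\D(0,r_0)$. For small $\lambda$, the function $f$ maps $\D(0,r_0)$ into itself. Then $f^{-1}(V)\subset V$, and $\jul$ lies in $\bigcap_nf^{-n}(V)$ up to a countable set. The local inverse branches of $f$ on $V$ are $w\mapsto\chi_j((\lambda/w)^{1/q})$. In the metric $|w|^{-1-1/q}|dw|$ their derivatives are at most
$$\omega_j=C|\lambda|^{1/q}|b_j|\,|p_j|^{-1-1/q}.$$

In this metric, every point of $V$ is joined to $r_0$ by a path in $V$ of length at most some constant $\ell$. Lifting these paths shows that $f^{-n}(V)$ is covered by balls of radii $\ell\omega_{j_1}\cdots\omega_{j_n}$, with $q^n$ balls for each word $j_1\dots j_n$. The sum of the $t$-th powers of the radii is $\ell^t(q\sum_j\omega_j^t)^n$. If $t>\theta$ and $\lambda$ is small, this tends to $0$. Hence $\Hdim(\jul)\le t$.
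\end{proof}

\emph{The constants in Corollary \ref{corlog}.} For $k=1$ take $h(z)=1/\cos\sqrt z$. For $k\ge2$ take a function $h$ whose Schwarzian derivative is a nonzero polynomial of degree $k-2$. It has $k$ logarithmic singularities and no other singularities. After composing with a M\"obius map we may assume that it satisfies the hypotheses of Proposition \ref{upper}. In each case $\lambda h^q$ has $k$ logarithmic singularities and infinitely many poles of multiplicity $q$, and
$$|p_j|\simeq j^{2/k},\qquad|b_j|\simeq|p_j|^{1-k/2}.$$
This is explicit for $k=1$. For $k\ge2$ it follows from the classical asymptotic integration of the associated linear equation; see \cite{Hi,C}. Hence $\theta=kq/(kq+2)$, which completes the proof of Corollary \ref{corlog}.

\medskip
\emph{The restriction on $t$.} Let $\sn$ be Jacobi's elliptic function. It vanishes at $0$ and has simple poles. For integers $0<l<m$ put
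$$h(z)=z^{-l}\sn(z^m).$$
This function is bounded near $0$. So $|h(z)|$ can be large only if $\zeta=z^m$ is close to a pole $\zeta_0$ of $\sn$. On a disc of fixed radius about $\zeta_0$, each branch of $1/h=\zeta^{l/m}/\sn\zeta$ is univalent, and its derivative at $\zeta_0$ is bounded below. It therefore covers a fixed disc about $0$. Hence Proposition \ref{upper} applies. We have $|p_j|\simeq j^{1/(2m)}$ and $|b_j|\simeq|p_j|^{1-m-l}$, so for $q=1$
$$\theta=\frac{2m}{m+l+1}.$$

On the other hand, $(\lambda h)^\#(z)\simeq|z|^{m-l-1}$ on a fixed proportion of each large annulus $\{R<|z|<2R\}$. Thus $I(t,t)=\infty$ for $f=\lambda h$ whenever $(m-l)(2-t)\ge t$.

Given $t\in(1,2)$, take $m=n^2$ and $l=n^2-n$ with $n$ large. Then $I(t,t)=\infty$ and $\theta<t$. For small $\lambda$ we get $\Hdim(\jul)<t$. So Theorem \ref{main}(a) fails for every $t\in(1,2)$. Since Proposition \ref{pole} holds for all $t>0$, Theorems \ref{borel} and \ref{three} fail in this range as well.

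\end{document}
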